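# Support Recovery in the Phase Retrieval Model: A Short Proof via Volume Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truong and Scarlett gave achievability and strong converse bounds, with explicit constants, for approximately recovering the support of a $k$-sparse vector in $\mathbb C^p$ from noisy phaseless Gaussian measurements. In this paper, we give a short proof of both of their main theorems, which treat discrete and Gaussian non-zero entries. The proof compares volumes of sets in the observation space. It needs no concentration theory for information densities and no bound on the posterior density of the signal. It also removes the additional assumptions from the achievability parts: both theorems hold whenever $k\to\infty$ with $k=o(p)$, for any log-concave noise.

## I. Introduction

In phase retrieval, a signal $\beta\in\mathbb C^p$ is observed through measurements $Y=|\langle X,\beta\rangle|^2+Z$, where $X$ is known and $Z$ is noise. We consider signals with $k\ll p$ non-zero entries, and ask how many Gaussian measurements are needed to locate most of those entries.

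### A. Sparse Phase Retrieval

Much of the literature concerns estimation of $\beta$, with sample sizes determined up to constant factors. For real signals, Eldar and Mendelson [2] showed that $O(k\log\frac pk)$ noiseless measurements give stable recovery. Guarantees for efficient algorithms under Gaussian measurements generally ask for more, such as the $O(k^2\log p)$ bound of Li and Voroninski [3]. We place no restriction on computation.

### B. Support Recovery

For linear measurements, Akçakaya and Tarokh [4] analyzed a typicality decoder, and Jin, Kim and Rao [5] dealt with unknown non-zero values by testing residuals over a finite net. Reeves and Gastpar [6] proved converse bounds for approximate recovery. General observation models were studied by Aksoylar, Atia and Saligrama [7] using maximum-likelihood decoding, and by Scarlett and Cevher [8] using thresholds on information densities.

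The closest work is that of Truong and Scarlett [1], whose theorems we reprove. They apply the framework of [8] to phase retrieval, which requires a new concentration theory for conditional information content. For Gaussian entries, it also requires a bound on the posterior density of the signal. Their achievability results assume either that $\log k=o(\log p)$ or that the entries take a bounded number of distinct values, and the general case $k=o(p)$ is left open.

We know of no other proof of these theorems. Luneau, Barbier and Macris [9] later determined the mutual information of sparse generalized linear models. Their setting is different, with bounded real entries, Gaussian noise, and $k/p=\Theta(p^{-\lambda})$ for $\lambda<1/9$.

### C. Contributions

- We prove Theorems 1 and 2 of [1] in full, without using any result from [1] or [8]. Achievability follows from two short lemmas: the observations rarely fall in a set of small volume (Lemma 3), and a set of small volume contains a neighborhood of the noise vector (Lemma 4). The converse is a sphere-packing argument.
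- The same proof covers all $k=o(p)$ with $k\to\infty$, any number of distinct entries, and any log-concave noise. The decoder needs no knowledge of the individual entries or their distribution.

Several ingredients are borrowed. The decoder follows the pattern of [4], [5], and errors are grouped by the set of missed indices as in [7], [8]. Raising a union bound to a small power is in the spirit of Gallager [10]. Revealing the largest entries in the converse follows [1], [6], [8], and sphere packing goes back to Shannon [11].

### D. Notation

Bold symbols collect $n$ measurements, and $|\cdot|^2$ acts entrywise on vectors. A set used as a subscript selects entries of a vector or columns of a matrix. We write $\operatorname{vol}$ for Lebesgue measure on $\mathbb R^n$, $h(\cdot)$ for differential entropy, $[x]^+=\max\{x,0\}$, and $f^n(\mathbf z)=\prod_i f(z_i)$. Logarithms are natural. If $W\sim\mathcal{CN}(0,1)$, then $|W|^2$ has the unit-mean exponential law $\mathrm{Exp}(1)$.

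### E. Structure of the Paper

Section II states the theorems, and Section III gives the two lemmas. Sections IV and V treat discrete and Gaussian entries, respectively, and Section VI concludes.

## II. Problem Setup and Main Results

### A. Model and Assumptions

The support $S$ is a uniformly random $k$-subset of $\{1,\dots,p\}$. The signal $\beta$ vanishes outside $S$, and the law of $\beta_S\in\mathbb C^k$ is specified below. The decoder observes $\mathbf X$ and
$$\mathbf Y=|\mathbf X\beta|^2+\mathbf Z .$$
Here $\mathbf X\in\mathbb C^{n\times p}$ has i.i.d. $\mathcal{CN}(0,1)$ entries, $\mathbf Z$ has i.i.d. entries with a fixed log-concave density $f$, and $\beta,\mathbf X,\mathbf Z$ are independent.

Fix $\alpha^*\in(0,1)$ and let $d=\lfloor\alpha^*k\rfloor$. An estimate $\hat S$ *succeeds* if $|S\setminus\hat S|<d$ and $|\hat S\setminus S|<d$. The probability that it does not succeed is denoted by $\mathsf P_{\rm e}(\alpha^*)$.

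Throughout, $p\to\infty$ with $k\to\infty$ and $k=o(p)$, and $\eta\in(0,1)$ is an arbitrary constant. We abbreviate
$$L=\log\frac pk,\qquad h_Z=h(Z),\qquad N=e^{2h_Z},$$
and note that $L\to\infty$.

### B. Overview of Main Results

Both theorems are expressed through the increasing functions
$$J_1(v)=\frac12\log\Big(1+\frac{4v^2}{N}\Big),\qquad J_2(v,t)=\frac12\log\Big[\frac{\pi e}{2}\Big(1+\frac{2\pi e\,vt}{N}\Big)\Big].$$
In [1], the second appears in the equivalent form
$$J_2(v,t)=\frac12\log\Big(1+\frac{2\pi e\,v^2}{N}\Big)+\frac12\log\Big(1+\frac{v(t-v)}{v^2+N/(2\pi e)}\Big)+\frac12\log\frac{\pi e}{2}.$$

**Discrete setting.** For $b\in\mathbb C^k$, let $v_b(\alpha)$ be the sum of the $\lfloor\alpha k\rfloor$ smallest values among $|b_1|^2,\dots,|b_k|^2$. Define
$$n_1(b)=\sup_{\alpha\in[\alpha^*,1]}\frac{\alpha kL}{J_1(v_b(\alpha))},\qquad n_2(b)=\sup_{\alpha\in[\alpha^*,1]}\frac{(\alpha-\alpha^*)kL}{J_2(v_b(\alpha),\|b\|_2^2)}.$$

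**Theorem 1.** *Let $\beta_S$ be a uniformly random permutation of a fixed vector $b\in\mathbb C^k$ with $\min_j|b_j|=\Theta(\max_j|b_j|)$ and $\|b\|_2=\Theta(1)$. If $n\ge(1+\eta)n_1(b)$, then some decoder has $\mathsf P_{\rm e}(\alpha^*)\to0$. If $n\le(1-\eta)n_2(b)$, then every decoder has $\mathsf P_{\rm e}(\alpha^*)\to1$.*

*Proof:* See Section IV. ∎

The two denominators are $I_1(\alpha,k)$ and $I_2(\alpha,k)$ of [1]. This is therefore [1, Theorem 1] without its additional conditions (i) and (ii).

**Gaussian setting.** Let $F(u)=1-e^{-u}$, and for $\alpha\in[0,1]$ let
$$g(\alpha)=\int_0^\infty[\alpha-F(u)]^+du=\alpha+(1-\alpha)\log(1-\alpha).$$
This function is continuous and strictly increasing, with $g(0)=0$ and $g(1)=1$. For a constant $c_\beta>0$, define
$$\bar n_1=\max_{\alpha\in[\alpha^*,1]}\frac{\alpha kL}{J_1(c_\beta g(\alpha))},\qquad \bar n_2=\max_{\alpha\in[\alpha^*,1]}\frac{(\alpha-\alpha^*)kL}{J_2(c_\beta g(\alpha),c_\beta)}.$$

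**Theorem 2.** *Let $\beta_S$ have i.i.d. $\mathcal{CN}(0,c_\beta/k)$ entries. If $n\ge(1+\eta)\bar n_1$, then some decoder has $\mathsf P_{\rm e}(\alpha^*)\to0$. If $n\le(1-\eta)\bar n_2$, then every decoder has $\mathsf P_{\rm e}(\alpha^*)\to1$.*

*Proof:* See Section V. ∎

For $Z\sim\mathcal N(0,\sigma^2)$ we have $N=2\pi e\sigma^2$, and the denominators become $\bar I_1(\alpha)$ and $\bar I_2(\alpha)$ of [1]. This gives [1, Theorem 2] without the assumption $\log k=o(\log p)$.

## III. Auxiliary Results

### A. Standard Facts

A log-concave density on $\mathbb R$ is continuous except at two points at most, and satisfies
$$f(z)\le Ae^{-a|z|}\tag{1}$$
for some $A,a>0$. In particular, $Z$ has finite moments of all orders, and $\mathbb E|\log f(Z)|<\infty$. We also have
$$\operatorname{Var}[Z]\le N/4.\tag{2}$$
This is due to Marsiglietti and Kostina [12, Theorem 3], and a short proof is included in the Appendix.

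Finally, we use the Shannon–Stam entropy power inequality [13, Ch. 17]. If $U$ and $V$ are independent real random variables with bounded densities and finite variances, then $e^{2h(U+V)}\ge e^{2h(U)}+e^{2h(V)}$.

### B. Sets of Small Volume

The first lemma will be used to rule out incorrect supports. It takes the place of both the mutual information lower bound and the exponential concentration bounds of [1].

**Lemma 3.** *Fix $0<c_1\le c_2$. There exists $\theta>0$, depending only on $(f,c_1,c_2)$, such that for all $n$, $v\in[c_1,c_2]$, $\boldsymbol\mu\in\mathbb C^n$ and Borel sets $B\subseteq\mathbb R^n$,*
$$\mathbb P\big[\,|\boldsymbol\mu+\sqrt v\,\mathbf W|^2+\mathbf Z\in B\,\big]\le\Big(\operatorname{vol}(B)\,e^{-n(h_Z+J_1(v))}\Big)^{\theta},$$
*where $\mathbf W$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is independent of $\mathbf Z$.*

*Proof:* We first remove the mean, using the classical Poisson representation of the non-central $\chi^2$ law. For $m\in\mathbb C$ and $s\ge0$, a Gaussian integral gives
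$$\mathbb E\,e^{-s|m+W|^2}=\frac1{1+s}\cdot\exp\Big(|m|^2\Big(\frac1{1+s}-1\Big)\Big).$$
The first factor is the Laplace transform of $\mathrm{Exp}(1)$. The second is that of a sum of a Poisson$(|m|^2)$ number of independent $\mathrm{Exp}(1)$ variables. Hence $|\boldsymbol\mu+\sqrt v\,\mathbf W|^2$ is distributed as $v|\mathbf W|^2$ plus an independent random vector. Conditioning on that vector only translates $B$, so we may assume $\boldsymbol\mu=0$.

Let $q_v$ be the density of $T=v|W|^2+Z$, which is bounded by $A$. For $r>1$, its Rényi entropy is
$$H_r(v)=-\frac r{r-1}\log\|q_v\|_r=-\log\big(\mathbb E[q_v(T)^{r-1}]\big)^{1/(r-1)}.$$
With $\theta=1-1/r$, Hölder's inequality gives
$$\int_Bq_v^n(\mathbf y)\,d\mathbf y\le\operatorname{vol}(B)^\theta\,\|q_v\|_r^n=\big(\operatorname{vol}(B)\,e^{-nH_r(v)}\big)^\theta.$$
It remains to find one $r>1$ such that $H_r(v)>h_Z+J_1(v)$ on all of $[c_1,c_2]$.

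Power means decrease to the geometric mean as their order decreases to zero, so $H_r(v)\uparrow h(T)$ as $r\downarrow1$. Since $h(v|W|^2)=\log(ev)$ and $e^2>4$, the entropy power inequality gives
$$h(T)\ge\tfrac12\log(N+e^2v^2)>h_Z+J_1(v).\tag{3}$$
Moreover, $H_r$ is continuous in $v$, because $\|q_v-q_{v'}\|_r$ is at most $\|f\|_r$ times the $L^1$ distance between the exponential densities with means $v$ and $v'$. The open sets $\{v>0:H_r(v)>h_Z+J_1(v)\}$ thus increase as $r\downarrow1$ and cover $[c_1,c_2]$. By compactness, one of them contains $[c_1,c_2]$. ∎

### C. A Thickened Typical Set

The second lemma allows us to quantize the signal to a fixed precision, even when $f$ is discontinuous or has bounded support.

**Lemma 4.** *For each $\varepsilon>0$, there exist $\delta>0$ and closed sets $K_n\subseteq\mathbb R^n$ with $\operatorname{vol}(K_n)\le e^{n(h_Z+\varepsilon)}$ such that, with probability tending to one as $n\to\infty$, the set $K_n$ contains every $\mathbf z$ with $\|\mathbf z-\mathbf Z\|_1\le\delta n$.*

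*Proof:* We apply the classical Pasch–Hausdorff Lipschitz envelope to $\log f$, defining
$$f_\lambda(z)=\sup_{u\in\mathbb R}f(u)e^{-\lambda|z-u|}.$$
Then $f_\lambda\ge f$, and $\log f_\lambda$ is $\lambda$-Lipschitz. For $\lambda\ge a$, (1) gives $f_\lambda(z)\le Ae^{-a|z|}$. Since $f$ is bounded, $f_\lambda\to f$ at every continuity point of $f$ as $\lambda\to\infty$. By dominated convergence, we can fix $\lambda$ with $\int f_\lambda\le e^{\varepsilon/3}$. Set
$$K_n=\big\{\mathbf z:f_\lambda^n(\mathbf z)\ge e^{-n(h_Z+2\varepsilon/3)}\big\},\qquad\delta=\frac{\varepsilon}{3\lambda}.$$
Integrating $f_\lambda^n$ over $K_n$ gives the volume bound. By the law of large numbers, $f^n(\mathbf Z)\ge e^{-n(h_Z+\varepsilon/3)}$ with probability tending to one. On this event, $\|\mathbf z-\mathbf Z\|_1\le\delta n$ implies
$$f_\lambda^n(\mathbf z)\ge e^{-\lambda\delta n}f^n(\mathbf Z)\ge e^{-n(h_Z+2\varepsilon/3)},$$
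so that $\mathbf z\in K_n$. ∎

## IV. Proof of Theorem 1 (Discrete $\beta_S$)

We prove a version of the theorem that is uniform in $b$, so that it also applies to Gaussian entries. For constants $0<c_1\le c_2$, let
$$\mathcal T=\{b\in\mathbb C^k:\ v_b(\alpha^*)\ge c_1,\ \|b\|_2^2\le c_2\}.$$

**Lemma 5.** *Let $\beta_S$ be a uniformly random permutation of $b\in\mathcal T$.*

1. *There is a decoder, not depending on $b$, with $\mathsf P_{\rm e}(\alpha^*)=o(1)$ whenever $n\ge(1+\eta)n_1(b)$.*
2. *Every decoder, even one depending on $b$, has $\mathsf P_{\rm e}(\alpha^*)=1-o(1)$ whenever $n\le(1-\eta)n_2(b)$.*

*The $o(1)$ terms are uniform in $b$, $n$ and the decoder.*

The assumptions of Theorem 1 give $\min_j|b_j|^2=\Theta(1/k)$, so $b\in\mathcal T$ for suitable $c_1,c_2$ and all large $p$. Theorem 1 therefore follows from Lemma 5. In the proof below, all implied constants depend only on $(f,\alpha^*,c_1,c_2,\eta)$.

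### A. Proof of Lemma 5: Achievability

Taking $\alpha=1$ in the definition of $n_1(b)$ gives $n\ge kL/J_1(c_2)$, so $k=o(n)$. Let $\delta$ and $K_n$ be given by Lemma 4 with
$$\varepsilon=\frac{\eta\,J_1(c_1)}{2(1+\eta)}.$$

*Step 1: Define the decoder.* Put $\rho=\delta/(4\sqrt{c_2})$, and let $\mathcal Q$ be a maximal $\rho$-separated subset of the ball of radius $\sqrt{c_2}$ in $\mathbb C^k$. Every point of the ball is within distance $\rho$ of $\mathcal Q$, and comparing volumes gives $|\mathcal Q|\le(1+2\sqrt{c_2}/\rho)^{2k}=e^{O(k)}$. To each $k$-subset $s$, assign the region
$$R_s=\bigcup_{u\in\mathcal Q}\big(|\mathbf X_su|^2+K_n\big),\qquad\operatorname{vol}(R_s)\le e^{n(h_Z+\varepsilon)+O(k)}.\tag{4}$$
The decoder outputs the first $s$, in some fixed order, for which $\mathbf Y\in R_s$. If there is none, its output is arbitrary. For the analysis, we condition on $(S,\beta)$.

*Step 2: Show that the true support is accepted.* Choose $u\in\mathcal Q$ with $\|u-\beta_S\|_2\le\rho$. For fixed $w\in\mathbb C^k$, the variable $\|\mathbf X_Sw\|_2^2$ is $\|w\|_2^2$ times a sum of $n$ independent $\mathrm{Exp}(1)$ variables. By Chebyshev's inequality, it exceeds $2n\|w\|_2^2$ with probability at most $1/n$. Using $\big||x|^2-|y|^2\big|\le|x-y|\,|x+y|$ and Cauchy–Schwarz, we obtain with probability at least $1-2/n$ that
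$$\big\|\,|\mathbf X_S\beta_S|^2-|\mathbf X_Su|^2\big\|_1\le\|\mathbf X_S(\beta_S-u)\|_2\,\|\mathbf X_S(\beta_S+u)\|_2\le2n\rho\cdot2\sqrt{c_2}=\delta n.$$
The residual $\mathbf Y-|\mathbf X_Su|^2$ is then within $\ell_1$ distance $\delta n$ of $\mathbf Z$. By Lemma 4, $\mathbf Y\in R_S$ with probability $1-o(1)$.

*Step 3: Show that distant supports are rejected.* Fix $D\subseteq S$ of size $\ell\ge d$. Let $v=\|\beta_D\|_2^2$, and let $B_D$ be the union of the regions $R_s$ with $S\setminus s=D$.

The number $\alpha=\max\{\alpha^*,\ell/k\}$ satisfies $\lfloor\alpha k\rfloor=\ell$, so $c_1\le v_b(\alpha)\le v\le c_2$. The assumption on $n$ and the choice of $\varepsilon$ give
$$\ell L\le\alpha kL\le\frac{nJ_1(v)}{1+\eta}\le n\big(J_1(v)-2\varepsilon\big).$$
The number of regions forming $B_D$ is $\binom{p-k}{\ell}\le\frac{k^\ell}{\ell!}\big(\frac pk\big)^\ell\le e^{k+\ell L}$. Hence, by (4),
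$$\operatorname{vol}(B_D)\le e^{n(h_Z+J_1(v)-\varepsilon)+O(k)}.$$

The set $B_D$ is determined by the columns of $\mathbf X$ outside $D$. Given those columns, $\mathbf Y$ has the law in Lemma 3 with $\boldsymbol\mu=\mathbf X_{S\setminus D}\beta_{S\setminus D}$. It follows that
$$\mathbb P[\mathbf Y\in B_D]\le e^{-\theta\varepsilon n+O(k)}.$$

*Step 4: Combine.* The decoder can fail only if $\mathbf Y\notin R_S$, or if $\mathbf Y\in B_D$ for one of at most $2^k$ sets $D$. Since $k=o(n)$,
$$\mathsf P_{\rm e}(\alpha^*)\le o(1)+2^ke^{-\theta\varepsilon n+O(k)}=o(1).\qquad∎$$

### B. Proof of Lemma 5: Converse

By conditioning on its internal randomness, we may take the decoder to be deterministic. Since it is free to ignore measurements, we may also take $n=\lfloor(1-\eta)n_2(b)\rfloor$. Then $k=o(n)$, because $n_2(b)\ge(1-\alpha^*)kL/J_2(c_2,c_2)$.

Set $\varepsilon=\eta J_2(c_1,c_1)/3$. As $(1+\eta)n<n_2(b)$, there is an $\alpha\in[\alpha^*,1]$ with
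$$(\alpha-\alpha^*)kL\ge(1+\eta)nJ\ge n(J+3\varepsilon),\tag{5}$$
where $J=J_2(v,t)$, $v=v_b(\alpha)$ and $t=\|b\|_2^2$. Let $\ell=\lfloor\alpha k\rfloor$.

*Step 1: Reveal the largest entries.* Order $b$ by increasing magnitude. We can generate $\beta$ by placing $b_j$ at position $\pi(j)$, where $\pi$ is a uniformly random injection from $\{1,\dots,k\}$ to $\{1,\dots,p\}$. From now on, condition on $\pi(\ell+1),\dots,\pi(k)$, and let $\beta'\in\mathbb C^p$ be the resulting fixed part of $\beta$.

A fixed estimate $\hat s$ can succeed only if $|\hat s|\le2k$ and $\hat s$ contains at least $m=\ell-d+1$ of the positions $\pi(1),\dots,\pi(\ell)$. Note that $(\alpha-\alpha^*)k\le m\le k$ for large $p$. Each position, given any of the others, is uniform on at least $p-k\ge p/2$ values. A union bound and (5) give
$$\mathbb P[\hat s\text{ succeeds}]\le\binom\ell m\Big(\frac{4k}p\Big)^m\le8^ke^{-mL}\le8^ke^{-n(J+3\varepsilon)}.\tag{6}$$

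*Step 2: Confine the observations to a ball.* Let $\mathbf M$ have entries $M_i=|(\mathbf X\beta')_i|^2+v+\mathbb EZ$. Given $\pi$, the entries of $\mathbf Y-\mathbf M$ are i.i.d. copies of
$$2\sqrt{v(t-v)}\,\operatorname{Re}(\overline{W'}W)+v(|W|^2-1)+(Z-\mathbb EZ),$$
where $W,W'\sim\mathcal{CN}(0,1)$ and $Z$ are independent. The three terms are centered and uncorrelated. By (2), their sum has second moment
$$2v(t-v)+v^2+\operatorname{Var}[Z]\ \le\ \frac{\pi e}2vt+\frac N4\ =\ \frac{e^{2(h_Z+J)}}{2\pi e}\ =:\ \tau^2.\tag{7}$$
Its fourth moment is $O(1)$, and $\tau^2\ge\operatorname{Var}[Z]>0$.

Let $B(\mathbf X)$ be the Euclidean ball with center $\mathbf M$ and radius $e^\varepsilon\tau\sqrt n$. Chebyshev's inequality gives $\mathbf Y\in B(\mathbf X)$ with probability $1-O(1/n)$. A ball of radius $x\sqrt n$ in $\mathbb R^n$ has volume at most $(2\pi ex^2)^{n/2}$, so
$$\operatorname{vol}(B(\mathbf X))\le e^{n(h_Z+J+\varepsilon)}.\tag{8}$$

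*Step 3: Integrate over the ball.* By Step 2 and the law of large numbers, the event
$$\mathcal G=\{\mathbf Y\in B(\mathbf X)\}\cap\{f^n(\mathbf Z)\le e^{-n(h_Z-\varepsilon)}\}$$
has probability $1-o(1)$. Given $(\mathbf X,\pi)$, the density of $\mathbf Y$ is $f^n(\mathbf y-|\mathbf X\beta|^2)$, which is at most $e^{-n(h_Z-\varepsilon)}$ on $\mathcal G$. The unrevealed positions are independent of $\mathbf X$ and do not enter the definition of $B(\mathbf X)$. Fubini's theorem, (6) and (8) therefore give
$$\begin{aligned}\mathbb P[\{\hat S\text{ succeeds}\}\cap\mathcal G]&\le e^{-n(h_Z-\varepsilon)}\,\mathbb E_{\mathbf X}\int_{B(\mathbf X)}\mathbb P_\pi\big[\hat S(\mathbf X,\mathbf y)\text{ succeeds}\big]\,d\mathbf y\\&\le e^{-n(h_Z-\varepsilon)}\cdot e^{n(h_Z+J+\varepsilon)}\cdot8^ke^{-n(J+3\varepsilon)}=8^ke^{-n\varepsilon}.\end{aligned}$$
This tends to zero because $k=o(n)$. ∎

## V. Proof of Theorem 2 (Gaussian $\beta_S$)

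Draw $b$ with i.i.d. $\mathcal{CN}(0,c_\beta/k)$ entries, and let $\beta_S$ be a uniformly random permutation of $b$. This has the required law, so we can apply Lemma 5 conditionally on $b$.

*Step 1: Find the limit of $v_b$.* As in [1], [8], the limit comes from the convergence of an empirical distribution. Let $F_k$ be the empirical distribution function of the $\mathrm{Exp}(1)$ variables $k|b_j|^2/c_\beta$, and let $\ell=\lfloor\alpha k\rfloor$. Exactly $[\ell-kF_k(u)]^+$ of the $\ell$ smallest of these variables exceed $u$. Hence
$$v_b(\alpha)=c_\beta\int_0^\infty\Big[\frac\ell k-F_k(u)\Big]^+du,\qquad\Big|v_b(\alpha)-c_\beta\,g\Big(\frac\ell k\Big)\Big|\le c_\beta\int_0^\infty|F_k(u)-F(u)|\,du.$$
The last integral does not depend on $\alpha$. Its mean is at most $2/\sqrt k$, since $\mathbb EF_k(u)=F(u)$ and $\operatorname{Var}[F_k(u)]\le e^{-u}/k$. As $g$ is uniformly continuous,
$$\sup_{\alpha\in[0,1]}|v_b(\alpha)-c_\beta g(\alpha)|\to0\quad\text{in probability}.\tag{9}$$
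In particular, $\|b\|_2^2=v_b(1)\to c_\beta$ in probability.

*Step 2: Apply Lemma 5.* Take $c_1=c_\beta g(\alpha^*)/2$ and $c_2=2c_\beta$. By (9), $\mathbb P[b\in\mathcal T]\to1$. The functions $J_1$ and $J_2$ are continuous and positive on the compact sets $[c_1,c_2]$ and $[c_1,c_2]^2$, so (9) also gives $n_j(b)/\bar n_j\to1$ in probability for $j=1,2$.

Thus, if $n\ge(1+\eta)\bar n_1$, then $n\ge(1+\eta/2)n_1(b)$ with probability tending to one. Likewise, if $n\le(1-\eta)\bar n_2$, then $n\le(1-\eta/2)n_2(b)$ with probability tending to one. The bounds of Lemma 5 are uniform in $b$, and the decoder in its first part does not depend on $b$. Applying the lemma with $\eta/2$ and averaging over $b$ proves both claims. ∎

**Remark 6.** The constants in $J_1$ and $J_2$ were chosen to match [1], and they enter the proof only through (3) and (7).

- By (3), the constant $4$ in $J_1$ can be replaced by any constant below $e^2$. Since $\eta$ is arbitrary, it can then be replaced by $e^2$ itself.
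- Taking $\tau^2$ equal to the left-hand side of (7) replaces $J_2$ by the smaller quantity $\frac12\log\big(2\pi e(\operatorname{Var}[Z]+2vt-v^2)/N\big)$.
- The variance formula in Appendix B of the arXiv version of [1] omits the factor $2$ in the cross term $2v(t-v)$. Inequality (7) shows that the theorems stated there are unaffected.

## VI. Conclusion

We have derived the support recovery bounds of Truong and Scarlett from volume comparisons, and extended their achievability parts to all sublinear sparsities with $k\to\infty$. The net of signal values and the choice of missed indices each cost a factor $e^{O(k)}$. Since $n/k\to\infty$, any fixed positive error exponent absorbs these factors, and Hölder's inequality supplies such an exponent. The argument does not close the gap between $\alpha$ and $\alpha-\alpha^*$ in the two bounds, and it does not address exact recovery or efficient decoding.

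## Appendix: Proof of (2)

We follow the standard route of symmetrizing and then bounding the tail by an exponential. Let $Z'$ be an independent copy of $Z$, and let $\phi$ be the continuous symmetric density of $Z-Z'$. By Jensen's inequality, $\phi(0)=\mathbb Ef(Z)\ge e^{-h_Z}$.

Convolutions of log-concave functions are log-concave [14], so $\phi$ and $G(x)=2\,\mathbb P[Z-Z'>x]$ are log-concave. Since $G(0)=1$ and $G'(0)=-2\phi(0)$, we have $G(x)\le e^{-2\phi(0)x}$. Therefore
$$2\operatorname{Var}[Z]=\mathbb E(Z-Z')^2=\int_0^\infty2xG(x)\,dx\le\frac1{2\phi(0)^2}\le\frac N2.\qquad∎$$
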